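\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\BB}{\mathbb B}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\pto}{\stackrel{P}{\longrightarrow}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Limit law and exact rate of the minimum distance estimator\\ of a power law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The estimator of Clauset, Shalizi and Newman is the Hill estimator at the threshold that minimizes a Kolmogorov--Smirnov distance. It is known to be consistent. We determine its rate of convergence and its limit law. Under the usual second order condition with parameter $-\beta<0$ it converges at the optimal rate, essentially $N^{-\beta/(2\beta+1)}$ for $N$ observations, and we identify the joint limit of threshold and estimator. If the deviation from the Pareto law is only bounded by the same order, the worst case rate is exactly $N^{-\beta^2/((\beta+1)(2\beta+1))}$. The estimator thus misses the minimax rate by a power of $N$. The results hold for pooled non-stationary and spatially dependent observations. We also prove that the limiting distance has a unique minimizer, and settle two conjectures of Drees, Jan{\ss}en, Resnick and Wang.
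\end{abstract}

\noindent{\scriptsize\textbf{MSC2020 SUBJECT CLASSIFICATIONS:}} Primary 62G32, 62G20, 62G30; secondary 60F17, 60G15, 60G70.

\section{Introduction}

A distribution function $F$ with $F(0)=0$ has a power law tail, with extreme value index $\gamma>0$ and scale $x_0>0$, if
\begin{equation}\label{tail}
\psi(y):=1-F(x_0y^{-\gamma})=y\bigl(1+A(y)\bigr),\qquad \lim_{y\downarrow0}A(y)=0 .
\end{equation}
To estimate $\gamma$ from ordered observations $X_{(1)}\ge\dots\ge X_{(N)}$ one has to decide how many of them belong to the tail. For $1\le k<N$ consider the estimator of \citet{Hill} and the distance between the top $k$ observations and the fitted Pareto law,
\[
H_k:=\frac1k\sum_{j=1}^k\log\frac{X_{(j)}}{X_{(k+1)}},\qquad
D_k:=\sup_{u\ge1}\Bigl|\frac1k\#\{j:X_{(j)}>uX_{(k+1)}\}-u^{-1/H_k}\Bigr|,
\]
with $D_k:=1$ if $H_k=0$. \citet{CSN} proposed the estimator
\[
\hat\gamma:=H_{\hat k},\qquad \hat k:=\text{the smallest minimizer of } k\mapsto D_k .
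\]
It is known as PLFit, or as the minimum distance selection procedure, and is a standard tool in the empirical study of power laws.

Its theory is incomplete, even for i.i.d.\ data. \citet{BCHZ} prove consistency for regularly varying tails, without a rate. \citet{DJRW}, the work closest to ours, treat tails that are exactly Pareto above some level and derive a Gaussian approximation of $D_k$. Their limit law for the Pareto distribution assumes that the limiting distance has a unique minimizer, which they support by simulation. For a Pareto tail with a break point they state the limit law as a conjecture. They raise the second order setting in a remark. More recently, \citet{Wang} examined the bias that automatic threshold selection leaves in fits to network degrees. We know of no earlier bound on the error of $\hat\gamma$ that is uniform over a class of tails.

Our starting point is an idea of \citet{EFHNZ}. They pool observations that are non-stationary in time and dependent in space, and take the threshold from the order statistics of the pooled sample. The pooled exceedance count is still a sum over independent days. Its Gaussian approximation can be inverted, and all heterogeneity and dependence end up in one covariance function. Their number of order statistics is a given intermediate sequence. We use the pooled count at all scales at once, which allows the data to choose the threshold.

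Accordingly, let $m$ be fixed, $N=nm$, and
\[
X_{i,j}=F^{\leftarrow}(1-U_{i,j}),\qquad i=1,\dots,n,\quad j=1,\dots,m .
\]
The rows $(U_{i,1},\dots,U_{i,m})\in(0,1)^m$ are independent, and their laws may depend on $i$ and $n$. The $U_{i,j}$ need only be uniform on average, so that $F$ is the distribution of the pooled sample. The i.i.d.\ case is $m=1$ with uniform $U_{i,1}$. We obtain four results.
\begin{enumerate}
\item The limit of the distance process has almost surely a unique minimizer.
\item Under a second order condition, $\hat k$ has the order that balances bias and variance, and $(\hat k,\hat\gamma)$ has a joint limit law.
\item Over the class $|A(y)|\le By^\beta$ the exact rate of $\hat\gamma$ is the minimax rate raised to the power $\beta/(\beta+1)$.
\item Both limit laws proposed by \citet{DJRW} are correct.
\end{enumerate}
Besides the pooled count, two observations drive the proofs. A small value of $D_k$ forces the counts at three geometrically spaced levels to be nearly in geometric progression. Also, the distance is strictly more sensitive to a local perturbation of the counts when $k$ is smaller, which rules out ties.

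Conditions and theorems are in Section 2. Section 3 applies them to space-time data and to the two conjectures, and Section 4 contains the proofs. We do not treat a second order parameter equal to zero, serially dependent or network data, or the variant of the procedure that fits a discrete power law.

\section{Results}

Write $\cN(t):=\#\{(i,j):U_{i,j}<t\}$. Conditions (i) and (ii) below are always in force. Condition (iii) is used only where stated.
\begin{itemize}
\item[\textbf{(i)}] Pooled margins. For some $C_0$, $|E\cN(t)-Nt|\le C_0\sqrt N\,t$ for all $n$ and $0\le t\le1$.
\item[\textbf{(ii)}] Tail covariance. There is a function $\Sigma$ with $\Sigma(1,1)>0$ such that, for all $s,t>0$ and every sequence $u=u_n\to0$ with $Nu\to\infty$,
\[
\frac1{Nu}\Cov\bigl(\cN(us),\cN(ut)\bigr)\longrightarrow\Sigma(s,t).
\]
\item[\textbf{(iii)}] Second order condition. The function $A$ in \eqref{tail} has constant sign $\varsigma\in\{-1,1\}$ near $0$, and $|A|$ is regularly varying at $0$ with index $\beta>0$.
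\end{itemize}
For i.i.d.\ data (i) and (ii) hold with $\Sigma(s,t)=s\wedge t$. Condition (iii) is the usual second order condition with $\rho=-\beta$; see \citet[Section 2.3]{dHF}. Under (iii) we fix integers $k_n\to\infty$ with
\[
k_n/N\to0,\qquad \sqrt{k_n}\,|A(k_n/N)|\to1 .
\]
If $A(y)\sim ay^\beta$, then $k_n\sim(N^\beta/|a|)^{2/(2\beta+1)}$.

Let $W$ be a continuous centered Gaussian process on $[0,\infty)$ with covariance $\Sigma$ and $W(0)=0$. For $L>0$ put $\|w\|_L:=\sup_{x\le L}|w(x)|+\int_0^L|w(x)|\,dx/x$, and let $\BB_L$ be the separable Banach space of continuous functions on $[0,L]$ with finite norm. By Lemma \ref{counts}, $W$ exists and has paths in every $\BB_L$. For $\|w\|_t<\infty$ and $0\le s\le1$ define
\begin{gather*}
\cH_w(t):=\frac1t\Bigl(\int_0^tw(x)\frac{dx}x-w(t)\Bigr),\qquad
Z_w(s,t):=\frac{w(st)-s\,w(t)}t+\cH_w(t)\,s\log s,\\
\Psi_w(t):=\sup_{0\le s\le1}|Z_w(s,t)| .
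\end{gather*}
For a Wiener process $w$ these are the limit processes of \citet{DJRW}. The functionals $\cH$ and $Z$ are linear in $w$ and vanish at $w(x)=x$. If $w\in\BB_L$, then $\cH_w$ and $\Psi_w$ are continuous on $(0,L]$.

We first approximate $H_k$ and $D_k$ for $k$ of order $k_n$.

\begin{thm}\label{approx}
Assume (iii) and put $w(x):=W(x)+\varsigma x^{1+\beta}$. On a suitable probability space the following hold for every $a>1$, as $n\to\infty$.
\begin{description}
\item[a) Hill process]
\[
\sup_{1/a\le t\le a}\Bigl|\sqrt{k_n}\bigl(H_{\lfloor k_nt\rfloor}/\gamma-1\bigr)-\cH_w(t)\Bigr|\pto0 .
\]
\item[b) Distance process]
\[
\sup_{1/a\le t\le a}\Bigl|\sqrt{k_n}\,D_{\lfloor k_nt\rfloor}-\Psi_w(t)\Bigr|\pto0 .
\]
\end{description}
\end{thm}

The process $\Psi_w$ is not Gaussian, so the uniqueness lemma of \citet{KP} does not apply to its minimizer. The next theorem takes its place.

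\begin{thm}\label{unique}
Let $I\subset(0,L]$ be a compact interval and let $b\in\BB_L$ be deterministic. Almost surely, $\Psi_{W+b}$ has exactly one minimizer on $I$.
\end{thm}

The limit law follows once all other orders of $k$ have been excluded.

\begin{thm}\label{limit}
Assume (iii) and let $w$ be as in Theorem \ref{approx}. Almost surely, $\Psi_w(t)\to\infty$ as $t\downarrow0$ and as $t\to\infty$, and $\Psi_w$ has a unique minimizer $T$ on $(0,\infty)$. The law of $T$ is not degenerate, and
\[
\Bigl(\frac{\hat k}{k_n},\ \sqrt{k_n}\Bigl(\frac{\hat\gamma}\gamma-1\Bigr),\ \sqrt{k_n}\,D_{\hat k}\Bigr)
\dto\Bigl(T,\ \cH_W(T)-\frac{\varsigma\beta}{1+\beta}T^\beta,\ \Psi_w(T)\Bigr).
\]
\end{thm}

Thus the procedure finds the right order of $k$ without knowing $\beta$, and nothing is assumed about the center of $F$. Unlike the selectors of \citet{DK} and \citet{DHPV}, it does not estimate the optimal $k$ consistently.

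We now replace (iii) by a bound. For $\beta,B>0$ let $\cF(\beta,B)$ consist of all $F$ that satisfy \eqref{tail}, for some $\gamma,x_0>0$, with
\[
|A(y)|\le By^\beta,\qquad 0<y\le1 .
\]
For i.i.d.\ data the minimax rate over such classes is $N^{-\beta/(2\beta+1)}$ \citep{HW}, and not knowing $\beta$ costs only a power of $\log\log N$ \citep{CK}. In the next theorem the array $(U_{i,j})$ is fixed and $F$ varies.

\begin{thm}\label{rate}
Let
\[
\kappa:=\frac{\beta^2}{(\beta+1)(2\beta+1)} .
\]
\begin{description}
\item[a) Upper bound]
\[
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{F\in\cF(\beta,B)}P\bigl(|\hat\gamma/\gamma-1|>LN^{-\kappa}\bigr)=0 .
\]
\item[b) Lower bound] For every positive sequence $\eps_n=o(N^{-\kappa})$,
\[
\lim_{n\to\infty}\sup_{F\in\cF(\beta,B)}P\bigl(|\hat\gamma/\gamma-1|>\eps_n\bigr)=1 .
\]
Moreover, there is a single continuous $F\in\cF(\beta,B)$ with $\limsup_nP(|\hat\gamma/\gamma-1|>\eps_n)=1$.
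\end{description}
\end{thm}

\begin{rem}
For $\beta=1$ the rate is $N^{-1/6}$ instead of $N^{-1/3}$. The reason is that $D_k$ gives little weight to the largest observations. Suppose that $F$ is an exact power law, with an index that is wrong by $\eps$, except in its top fraction $y$. The class allows $\eps\asymp y^\beta$. The resulting distance at $k\asymp N$ is only of order $\eps y$, and it can beat all smaller $k$ as long as $\eps y\ll N^{-\beta/(2\beta+1)}$. In our examples also $\hat k\gg N^{2\beta/(2\beta+1)}$, so the error is of larger order than the customary standard error $\hat\gamma/\hat k^{1/2}$.
\end{rem}

\section{Application}

Consider first space-time data of the kind studied by \citet{EFHNZ}. Let $P(X_{i,j}>x)=G_j(i/n,x)$ with $G_j$ continuous, and let $1-F(x)=m^{-1}\sum_j\int_0^1G_j(u,x)\,du$. Suppose that $G_j(u,x)/(1-F(x))$ is H\"older continuous of order $1/2$ in $u$, uniformly in $x$, and tends to a scedasis $c(u,j)$ as $x\to\infty$. Suppose also that the rows have a common copula with pairwise tail copulas $R_{j_1,j_2}$. Put $U_{i,j}=1-F(X_{i,j})$. Then (i) is the error bound for a Riemann sum, and summing the covariances within the rows gives (ii) with
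\[
\Sigma(s,t)=\frac1m\sum_{j_1,j_2=1}^m\int_0^1R_{j_1,j_2}\bigl(s\,c(u,j_1),\,t\,c(u,j_2)\bigr)\,du\ \ge\ s\wedge t .
\]
If the stations are tail independent, then $\Sigma(s,t)=s\wedge t$ whatever the scedasis. The limit in Theorem \ref{limit} is then the same as for an i.i.d.\ sample from $F$.

Next we turn to the two models of \citet{DJRW}. Their index $k$ is our $k+1$, and their $\hat\alpha$ is $1/\hat\gamma$. Part a) below is their Corollary 2.2 without its uniqueness hypothesis. Part b) is the conjecture that follows their Theorem 3.1.

\begin{cor}\label{conj}
Let the observations be i.i.d., so that $N=n$ and $W$ is a Wiener process.
\begin{description}
\item[a) Pareto distribution] Let $F^{\leftarrow}(1-t)=x_0t^{-\gamma}$. Then $\Psi_W$ has almost surely a unique minimizer $T_1$ on $(0,1]$, and
\[
\bigl(\hat k/n,\ \sqrt n(\gamma/\hat\gamma-1)\bigr)\dto\bigl(T_1,\cH_W(T_1)\bigr).
\]
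\item[b) Break point] Let $F^{\leftarrow}(1-t)=x_0t^{-\gamma}(1+\phi(t))$. Assume that $\phi$ is continuous on $(0,1)$, vanishes on $(0,t_0]$ for some $t_0\in(0,1)$, and is continuously differentiable on a right neighborhood of $t_0$ with $\phi'(t_0+)=\phi_0\ne0$. Then
\[
\Psi(t,\lambda):=\max_{0\le s\le1}|Z_W(s,t)+\lambda s(1+\log s)|
\]
has almost surely a unique minimizer $(T^*,\Lambda^*)$ on $\cP:=\{(t,0):0<t\le t_0\}\cup\{(t_0,\lambda):\lambda\phi_0\ge0\}$, and
\[
\bigl(\hat k/n,\ \sqrt n(\gamma/\hat\gamma-1)\bigr)\dto\bigl(T^*,\cH_W(T^*)+\Lambda^*\bigr).
\]
\end{description}
\end{cor}

\section{Proofs}

The letters $c,C$ denote positive constants that may change from line to line. In the lemmas they never depend on $F$. Since $X_{i,j}>x$ if and only if $U_{i,j}<1-F(x)$,
\[
M(y):=\#\{(i,j):X_{i,j}>x_0y^{-\gamma}\}=\cN(\psi(y)).
\]
If $H_k>0$, put $V_{j,k}:=(X_{(j)}/X_{(k+1)})^{-1/H_k}$. The usual formula for a Kolmogorov--Smirnov statistic, which remains valid with ties, reads
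\begin{equation}\label{KS}
D_k=\frac1{2k}+\max_{j\le k}\Bigl|V_{j,k}-\frac{2j-1}{2k}\Bigr| .
\end{equation}
In particular $D_k\ge1/(2k)$ always.

\begin{lem}\label{counts}
\mbox{}
\begin{itemize}
\item[a)] Let $0\le s\le t\le1$ and $\ell=N(t-s)+\sqrt N\,t$. Then $\cN(t)-\cN(s)$ has variance at most $C\ell$ and fourth central moment at most $C(\ell+\ell^2)$. Also $E(\cN(t)-Nt)^2\le CNt$.
\item[b)] $\Sigma(as,at)=a\Sigma(s,t)$ and $|\Sigma(s,t)|\le m(s\wedge t)$. The process $W$ exists and has paths in every $\BB_L$.
\item[c)] $\sup_{t\le1}|\cN(t)-Nt|=O_P(\sqrt N)$. If $k\to\infty$ and $k/N\to0$, then $W_n(x):=(\cN(kx/N)-kx)/\sqrt k$ converges in distribution to $W$, locally uniformly on $[0,\infty)$.
\end{itemize}
\end{lem}

\begin{proof}
a) The increment is a sum of independent row counts with values in $[0,m]$, and its mean is at most $C\ell$ by (i). The $p$th moment of a row count is at most $m^{p-1}$ times its mean. This gives the first two bounds. The third follows on taking $s=0$ and using (i).

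b) Homogeneity follows by replacing $u$ with $au$ in (ii). If $\xi,\xi'$ take values in $[0,m]$, then $|\Cov(\xi,\xi')|\le mE\xi$, which gives the bound on $\Sigma$. By a), $E(W(t)-W(s))^2\le C|t-s|$. So $W$ has a continuous version, and $E|W(x)|\le C\sqrt x$.

c) Let $k\to\infty$ and $kL\le N$. Take an equidistant grid on $[0,L]$ with mesh of order $\delta_n=k^{-1}\vee N^{-1/2}$. By a), the centered increment of $W_n$ between grid points $x,x'$ has fourth moment at most $C(x-x')^2$. By Kolmogorov's criterion the polygon through the centered values is tight in $C[0,L]$. By (i), $|EW_n(x)|\le C_0L\sqrt{k/N}$. Since $\cN$ is monotone, $W_n(x)$ lies between its values at the two neighboring grid points, up to $O(\sqrt k\,\delta_n)$. For $k=N$ and $L=1$ this proves the first claim. If $k/N\to0$, both error terms vanish. The finite dimensional distributions converge by (ii) and Lindeberg's theorem, since each row contributes at most $m/\sqrt k$.
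\end{proof}

The passage from counts to order statistics is deterministic.

\begin{lem}\label{invert}
Fix $\varrho\in(1,2]$. Let $y_j=aX_{(j)}^{-1/\gamma'}$ for some $a,\gamma'>0$, and put
\begin{gather*}
v(x)=k^{-1}\#\{j:y_j<x\}-x,\qquad \delta=\|v\|_\varrho+1/k,\\
\omega=\sup\{|v(x)-v(x')|:x,x'\le\varrho,\ |x-x'|\le3\delta\}.
\end{gather*}
There are $\delta_0,C>0$, depending only on $\varrho$, such that for $\delta\le\delta_0$ each of
\[
|H_k/\gamma'-1-\cH_v(1)|,\qquad \max_{j\le k}|V_{j,k}-j/k+Z_v(j/k,1)|,\qquad |D_k-\Psi_v(1)|
\]
is at most $CR$, where $R=\delta^{3/2}+\omega+1/k$. In particular $D_k\le C\delta$.
\end{lem}

\begin{proof}
At least $k(\varrho-\delta)\ge k+1$ of the $y_j$ are below $\varrho$. For $j\le k+1$ we have $y_j+v(y_j)<j/k\le y_j+v(y_j+)$. Hence $|y_j-j/k|\le\delta$ and $y_j=j/k-v(j/k)+O(R)$. In particular $y_{k+1}=1-v(1)+O(R)$. It follows that
\[
\frac{H_k}{\gamma'}=\frac1k\sum_{j\le k}\log\frac{y_{k+1}}{y_j}=\int_0^{y_{k+1}}\bigl(x+v(x)\bigr)\frac{dx}x=1+\cH_v(1)+O(R).
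\]
Let $j\le k$, $s=j/k$ and $z=y_j/y_{k+1}$. Then $z=s-v(s)+s\,v(1)+O(R)$ and $V_{j,k}=z^{1-\theta}$ with $\theta=\cH_v(1)+O(R)$. Uniformly in $z\in(0,1]$ and $|\theta|\le1/2$ we have $z^{1-\theta}=z-\theta z\log z+O(\theta^2)$. The function $z\log z$ is H\"older continuous of order $1/2$, so $z\log z=s\log s+O(\delta^{1/2})$. This gives the second bound. The third follows from \eqref{KS}, because $Z_v(\cdot,1)$ varies by $O(R)$ on intervals of length $1/k$. Finally, $\omega\le2\delta$ and $\Psi_v(1)\le3\delta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{approx}}]
Take $k=k_n$ in Lemma \ref{counts}c). All statistics are functions of $W_n$, so by Skorokhod's theorem we may assume that $W_n\to W$ locally uniformly, almost surely. Put
\begin{equation}\label{wn}
w_n(x):=\frac{M(k_nx/N)-k_nx}{\sqrt{k_n}}=W_n\bigl(x+xA(k_nx/N)\bigr)+\sqrt{k_n}\,xA(k_nx/N).
\end{equation}
Since $\beta>0$, regular variation gives $\sqrt{k_n}A(k_nx/N)\to\varsigma x^\beta$ uniformly on $(0,L]$. Hence $w_n\to w$ uniformly on $[0,L]$. By Lemma \ref{counts}a), $E|w_n(x)|\le C\sqrt x$ there, and the same holds for $w$. Therefore $\|w_n-w\|_L\to0$ in probability, for every $L$.

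Let $t=k/k_n\in[1/(2a),a]$. Apply Lemma \ref{invert} with $\varrho=2$ and $y_j=(N/k)(X_{(j)}/x_0)^{-1/\gamma}$. Then $v(x)=w_n(tx)/(t\sqrt{k_n})$, so that
\[
\sqrt{k_n}\,\cH_v(1)=\cH_{w_n}(t),\qquad \sqrt{k_n}\,\Psi_v(1)=\Psi_{w_n}(t).
\]
Uniformly in $t$ we have $\delta=O_P(k_n^{-1/2})$ and, since $w$ is continuous, $\omega=o_P(k_n^{-1/2})$. Both functionals are Lipschitz for $\|\cdot\|_a$, uniformly in these $t$, and their values at $w$ are continuous in $t$. The theorem follows.
\end{proof}

For Theorem \ref{unique} we first show that dependence within the rows cannot make $W$ degenerate in any direction. Let $\mathcal G$ be the countable set of rational linear combinations of the functions $\Sigma(\cdot,x)$ with rational $x\in(0,L]$. By Lemma \ref{counts}b), $\mathcal G\subset\BB_L$.

\begin{lem}\label{nondeg}
For distinct $x_1,\dots,x_p>0$ the covariance matrix of $(W(x_1),\dots,W(x_p))$ is invertible. The set $\mathcal G$ is dense in $\BB_L$.
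\end{lem}

\begin{proof}
By Lemma \ref{counts}b), $e^{-u/2}W(e^u)$ is stationary, with a continuous covariance function bounded by $me^{-|u|/2}$. So it has a continuous spectral density $f$. Since $\int f=\Sigma(1,1)>0$, $f$ is positive on some interval.

Let $\mu$ be the sum of a finite signed measure on $(0,L]$ and a term $h(x)\,dx/x$ with $h$ bounded on $(0,L]$. The function $\tilde\mu(z)=\int x^z\mu(dx)$ is analytic for $\operatorname{Re}z>0$, and
\[
\iint\Sigma(s,t)\,\mu(ds)\mu(dt)=\int|\tilde\mu(1/2+i\theta)|^2f(\theta)\,d\theta .
\]
If this is zero, then $\tilde\mu$ vanishes on a segment, hence everywhere. By the uniqueness theorem for Fourier transforms, $\mu=0$.

Measures with finite support give the first claim. The space $\BB_L$ embeds isometrically in $C[0,L]\times L^1(dx/x)$ and its elements vanish at $0$. So every continuous linear functional on $\BB_L$ is given by some $\mu$ as above. If it annihilates $\mathcal G$, the double integral is zero and $\mu=0$. The Hahn--Banach theorem gives the second claim.
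\end{proof}

The next proof slices a Gaussian measure along lines, a classical device; see \citet{DLS}. The additional step is the choice of a direction that separates two thresholds.

\begin{lem}\label{ties}
Let $I\subset(0,\tau)$ be a compact interval, $\tau\le L$, and let $b\in\BB_L$. Suppose that $f:\BB_L\to\mathbb R$ satisfies
\[
|f(w+g)-f(w)|\le\max_{\tau\le t\le L}\Psi_g(t)\qquad\text{for all }w,g\in\BB_L .
\]
Then $P\bigl(\min_I\Psi_{W+b}=f(W+b)\bigr)=0$.
\end{lem}

\begin{proof}
The function $\Phi(w)=\min_I\Psi_w-f(w)$ is Lipschitz on $\BB_L$. From now on $w=W+b$. We establish two almost sure properties, and then show that together they exclude $\Phi(w)=0$.

\emph{(A) If $\Phi(w)=0$, then $\Phi(w+\theta g)=o(\theta)$ as $\theta\to0$, for every $g\in\BB_L$.}
Let $0\neq g=\sum c_i\Sigma(\cdot,x_i)\in\mathcal G$ and $\xi=\sum c_iW(x_i)$. Then $W=W'+(\xi/\Var\xi)g$, with $W'$ independent of the non-degenerate normal variable $\xi$. Given $W'$, the function $\theta\mapsto\Phi(W'+b+\theta g)$ is Lipschitz. It therefore has derivative zero at almost every point of its zero set. By Fubini's theorem, (A) holds almost surely for this $g$, and hence for all $g\in\mathcal G$ simultaneously. It extends to $\BB_L$ because $\mathcal G$ is dense and $\Phi$ is Lipschitz.

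\emph{(B) For all real $c_0,c_1,c_2$, the set $\{x\in(0,L]:w(x)=c_0+c_1x+c_2x\log x\}$ has Lebesgue measure zero.}
Take distinct $x_1,\dots,x_4$ and consider the determinant with rows $(1,x_i,x_i\log x_i,w(x_i))$. It is a non-zero linear form in the $w(x_i)$, because $x\log x$ is strictly convex. By Lemma \ref{nondeg} it is almost surely non-zero. By Fubini's theorem, almost surely it is non-zero for almost all quadruples. But it vanishes on the fourth Cartesian power of each set in (B). This proves (B).

Now suppose that (A) and (B) hold and $\Phi(w)=0$. Let $t_1$ minimize $\Psi_w$ on $I$, and put
\[
E=\{x\in[0,t_1]:|Z_w(x/t_1,t_1)|=\Psi_w(t_1)\}.
\]
By (B), $E$ has measure zero. In particular $\Psi_w(t_1)>0$. Since $Z_w(0,t_1)=Z_w(1,t_1)=0$, the set $E$ is a compact subset of $(0,t_1)$, and the sign $\sigma(x)$ of $Z_w(x/t_1,t_1)$ is continuous on $E$.

Given $\eta>0$, choose a continuous $g$ with $|g|\le1$ and $g=-\sigma$ on $E$. Let its support be a neighborhood of $E$ in $(0,t_1)$ so small that $\int|g|\,dx/x\le\eta$. For $t\ge t_1$ we have $g(t)=0$, and so
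\[
|tZ_g(s,t)-g(st)|\le\eta,\qquad 0\le s\le1 .
\]
The right derivative of $\theta\mapsto\Psi_{w+\theta g}(t_1)$ at $0$ is $\max_{x\in E}\sigma(x)Z_g(x/t_1,t_1)$, which is at most $-(1-\eta)/t_1$. Also $\Psi_g(t)\le(1+\eta)/\tau$ for $t\ge\tau$. Hence
\[
\limsup_{\theta\downarrow0}\frac{\Phi(w+\theta g)}\theta\le-\frac{1-\eta}{t_1}+\frac{1+\eta}\tau .
\]
Since $t_1<\tau$, this is negative for small $\eta$, contrary to (A).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{unique}}]
If there are two minimizers, there are rationals $\tau'<\tau$ between them. The minima of $\Psi_{W+b}$ over $I\cap(0,\tau']$ and over $I\cap[\tau,L]$ then coincide. For each pair $\tau',\tau$ this has probability zero, by Lemma \ref{ties} with $f(w)=\min_{I\cap[\tau,L]}\Psi_w$.
\end{proof}

We next control $D_k$ at all other scales. Put
\[
\Gamma(y):=\log\frac{\psi(y)\psi(4y)}{\psi(2y)^2},\qquad e(y):=\log\frac{M(y)}{N\psi(y)} .
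\]
Suppose that $|A|\le1/10$ on $(0,y_1]$. Let $\nu(K)$ be the maximum of $|e(j/N)|$ over the powers of two $j\in[K,Ny_1]$. Lemma \ref{counts}a), Chebyshev's inequality and summation over $j$ give
\begin{equation}\label{nu}
P\bigl(\nu(K)>x\bigr)\le\frac C{Kx^2},\qquad 0<x\le1/10,
\end{equation}
with $C$ independent of $F$.

\begin{lem}\label{three}
Let $y=j/N$, and suppose that $|A(ay)|\le1/10$ and $|e(ay)|\le1/10$ for $a=1,2,4$. Let $k\ge5j$ and $\Delta=kD_k/j$. Then
\begin{equation}\label{curv}
|\Gamma(y)+e(y)-2e(2y)+e(4y)|\le8\Delta .
\end{equation}
If $\Delta\le1/4$, then $H_k>0$ and
\begin{equation}\label{slope}
\Bigl|\frac\gamma{H_k}\log2-\log\frac{\psi(2y)}{\psi(y)}\Bigr|\le4\Delta+|e(y)|+|e(2y)| .
\end{equation}
\end{lem}

\begin{proof}
We have $3/4\le M(ay)/(aj)\le5/4$. The left side of \eqref{curv} equals $|\log M(y)-2\log M(2y)+\log M(4y)|$, which is less than $2$. So we may assume $\Delta\le1/4$. Then $D_k<1$, and hence $H_k>0$.

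Since $M(4y)\le k$, the three levels $x_0(ay)^{-\gamma}$ are at least $X_{(k+1)}$. By the definition of $D_k$ there is $p>0$ such that
\[
|M(ay)-p\,a^{\gamma/H_k}|\le kD_k\le\tfrac43\Delta\,M(ay),\qquad a=1,2,4 .
\]
Thus $|\log M(ay)-\log p-(\gamma/H_k)\log a|\le2\Delta$. The second difference gives \eqref{curv} and the first gives \eqref{slope}.
\end{proof}

\begin{lem}\label{small}
There are $\eps_0,C>0$ with the following property. If $K\le\eps_0N$ and $|A|\le\eps_0$ on $(0,K/N]$, then
\[
P\Bigl(\min_{k\le K}D_k\le d\Bigr)\le C\bigl(d\sqrt K+d^{1/4}\bigr),\qquad d>0 .
\]
\end{lem}

\begin{proof}
Let $1/\eps_0\le j\le K/5$ and $y=j/N$. Put
\[
S_j=j\Bigl(\frac{M(y)}{N\psi(y)}-2\frac{M(2y)}{N\psi(2y)}+\frac{M(4y)}{N\psi(4y)}\Bigr),\qquad
S_j'=\cN(y)-\cN(2y)+\tfrac14\cN(4y).
\]
By Lemma \ref{nondeg}, $\sigma^2:=\Var(W(1)-W(2)+W(4)/4)>0$. By (ii), $\Var S_j'\ge\sigma^2j/2$ for all such $n$ and $j$ if $\eps_0$ is small enough. By Lemma \ref{counts}a) and $N\ge\eps_0^{-2}$, we have $\Var(S_j-S_j')\le C\eps_0j$. So $\Var S_j\ge\sigma^2j/4$ for small $\eps_0$. The variable $S_j$ is a sum of independent, uniformly bounded row contributions. By the Berry--Esseen theorem it falls in a given interval of length $l$ with probability at most $C(l+1)/\sqrt j$.

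By Chebyshev's inequality, outside an event of probability $Cj^{-1/4}$ the three ratios in $S_j$ are within $j^{-3/8}$ of $1$. Then Lemma \ref{three} applies, for $\eps_0$ small, and $e(y)-2e(2y)+e(4y)=S_j/j+O(j^{-3/4})$. If in addition $D_k\le d$ for some $k\in[5j,10j)$, then \eqref{curv} gives $|S_j+j\Gamma(y)|\le80dj+Cj^{1/4}$. Therefore
\[
P\Bigl(\min_{5j\le k<10j}D_k\le d\Bigr)\le C\bigl(d\sqrt j+j^{-1/4}\bigr).
\]
By enlarging $C$ we may assume $d\le\eps_0/20$. Since $D_k\ge1/(2k)$, only $k\ge1/(2d)$ matter. Summing over the powers of two $j\in[1/(20d),K/5]$ proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{limit}}]
Write $r=k_n^{-1/2}$. We first show that, for every $L$,
\begin{equation}\label{local}
\lim_{a\to\infty}\limsup_{n\to\infty}P\Bigl(\min_{k:\,k/k_n\notin[1/a,a]}D_k\le Lr\Bigr)=0 .
\end{equation}
By Lemma \ref{small}, the range $k<k_n/a$ contributes at most $CL/\sqrt a+o(1)$.

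For $k>ak_n$, note that (iii) implies $\Gamma(y)\sim(2^\beta-1)^2A(y)$ as $y\downarrow0$. Using Potter's bounds, fix $y_1$ such that for $0<y'\le y\le y_1$,
\[
|A(y)|\le1/10,\qquad |\Gamma(y)|\ge c\,(y/y')^{\beta/2}|A(y')|>0 .
\]
Let $j$ be the largest power of two not exceeding $(k/5)\wedge(Ny_1/4)$. For large $n$, $j\ge ak_n/10$. By \eqref{nu}, the event $\nu(ak_n/10)\le r$ has probability at least $1-C/a$. On this event \eqref{curv} gives, for all $k>ak_n$,
\[
8kD_k/j\ge|\Gamma(j/N)|-4r .
\]
If $k/5\le Ny_1/4$, then $k/j\le10$. For $a\geq10$ we may take $y'=k_n/N$, and obtain $80D_k\ge(ca^{\beta/2}-4)r$. Otherwise $j/N\ge y_1/8$. Taking $y'=y_1/8$ then shows that $D_k$ exceeds a positive constant. This proves \eqref{local}.

By \eqref{local} and Theorem \ref{approx}b), the probability that $\Psi_w<L$ somewhere on $[1/a',1/(2a)]\cup[2a,a']$ tends to zero as $a\to\infty$, uniformly in $a'$. Hence $\Psi_w$ tends almost surely to infinity at both ends of $(0,\infty)$. It therefore has a minimizer $T$, which is unique by Theorem \ref{unique} applied to the intervals $[1/a,a]$, $a=2,3,\dots$

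Since $D_{\hat k}\le D_{k_n}=O_P(r)$, \eqref{local} shows that $\hat k/k_n$ is tight in $(0,\infty)$. Locally uniform convergence to a continuous function with a unique minimizer now gives $\hat k/k_n\to T$ in probability, on the space of Theorem \ref{approx}. That theorem then yields the other two components. Here $\cH_w(t)=\cH_W(t)-\varsigma\beta t^\beta/(1+\beta)$.

Finally, fix $t>0$. The function $w_0(x)=(x-t/2)_+$ satisfies $\Psi_{w_0}(t/2)=0<\Psi_{w_0}(t)$. The support of a centered Gaussian measure on a separable Banach space is the closure of its Cameron--Martin space \citep[Section 3.6]{Bog}. By Lemma \ref{nondeg}, $W$ has full support in $\BB_t$. So $\Psi_w(t/2)<\Psi_w(t)$ with positive probability, and $P(T=t)<1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rate} a) Upper bound}]
In both parts of this proof $k_n=\lfloor N^{2\beta/(2\beta+1)}\rfloor$ and $r=k_n^{-1/2}$. Thus $(k_n/N)^\beta\sim r$ and $r^{\beta/(\beta+1)}\sim N^{-\kappa}$. In part a) all bounds are uniform over $\cF(\beta,B)$.

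The identity \eqref{wn} holds for every $F$, and $W_n$ does not depend on $F$. For $x\le2$ we have $|A(k_nx/N)|\le Cr$. Lemma \ref{counts} gives $\sup_{x\le2}|w_n(x)|=O_P(1)$ and $E|w_n(x)|\le C\sqrt x$, so $\|w_n\|_2=O_P(1)$. By Lemma \ref{invert},
\[
D_{\hat k}\le D_{k_n}=O_P(r).
\]
By Lemma \ref{small}, for fixed $\theta\in(0,1)$, $L>0$ and large $n$,
\[
P(\hat k\le\theta k_n)\le P(D_{k_n}>Lr)+CL\sqrt\theta+o(1).
\]
Choosing first $L$ and then $\theta$, we may restrict attention to the event $\hat k>\theta k_n$.

Put $J=Nr^{1/(\beta+1)}$, so that $k_n\ll J\ll N$. Let $j$ be the largest power of two not exceeding $(\hat k/5)\wedge J$, and $y=j/N$. Then $j\ge\theta k_n/10$, so \eqref{nu} gives $e(ay)=O_P(r)$ for $a=1,2,4$. Further,
\[
\frac{\hat kD_{\hat k}}j\le\Bigl(10\vee\frac{2N}J\Bigr)D_{\hat k}=O_P(N^{-\kappa}),\qquad
\Bigl|\log\frac{\psi(2y)}{\psi(y)}-\log2\Bigr|\le C\Bigl(\frac JN\Bigr)^\beta=O(N^{-\kappa}).
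\]
Now \eqref{slope} yields $\gamma/\hat\gamma-1=O_P(N^{-\kappa})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{rate} b) Lower bound}]
Increasing $\eps_n$ if necessary, assume $r=o(\eps_n)$. Put
\[
b=1\wedge\frac{\beta B}{2(1+\beta)},\qquad \eps=2\eps_n,\qquad y_n=(\eps/b)^{1/\beta}.
\]
Then
\begin{equation}\label{orders}
\eps y_n=o(r),\qquad Ny_n/k_n\to\infty,\qquad \eps\log(1/y_n)\to0 .
\end{equation}
We take $\gamma=x_0=1$. Any increasing bijection $\psi$ of $(0,1]$ then defines a continuous $F$ by $F(x)=1-\psi(1/x)$, $x\ge1$.

Fix $z\in(0,1/2]$ and such a bijection, with $F\in\cF(\beta,B)$, that is the identity on $(0,2z]$. Modify it on $(0,2z]$ as follows. With $\psi^*(y):=(1+\eps)y(y/y_n)^\eps$, set
\[
\psi(y)=y(1+by^\beta)\quad(y\le y_n),\qquad \psi(y)=\psi^*(y)\quad(y_n\le y\le z),
\]
and let $A$ decrease linearly from $A(z)$ to $0$ on $[z,2z]$. By \eqref{orders}, $A\to0$ uniformly on $(0,2z]$, so $\psi$ is increasing for large $n$. For $y_n\le y\le z$,
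\[
0\le A(y)\le2\eps\bigl(1+\log(y/y_n)\bigr)\le2\eps(1+1/\beta)(y/y_n)^\beta\le By^\beta .
\]
So the modified $F$ lies in $\cF(\beta,B)$. We use \eqref{nu} with $y_1=z$.

\emph{(A) A low threshold fits very well.} Let $k=\lfloor Nz/2\rfloor$. Apply Lemma \ref{invert} with $\varrho=2$ and $y_j=(N/k)\psi^*(1/X_{(j)})$, which is a multiple of a power of $X_{(j)}$. Substitute $x=(N/k)\psi^*(y)$. Then $x\le2$ implies $y\le z$, we have $dx/x=(1+\eps)\,dy/y$, and
\[
v(x)=\frac{\cN(\psi(y))-N\psi(y)}k+\frac Nk\bigl(\psi(y)-\psi^*(y)\bigr).
\]
By Lemma \ref{counts}a) and c), the first term contributes $O_P(N^{-1/2})$ to $\|v\|_2$. The second vanishes for $y\ge y_n$. For $y\le y_n$ we have $|\psi(y)-\psi^*(y)|\le\eps y(1+\log(y_n/y))$, so it contributes $O(\eps y_n)$. By \eqref{orders},
\[
D_{\hat k}\le D_k=o_P(r).
\]

\emph{(B) High thresholds fit worse.} Fix $a>1$ and $0<\theta<1/640$. By Lemma \ref{small},
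\[
P\Bigl(\min_{k\le ak_n}D_k\le\theta r\Bigr)\le C\theta\sqrt a+o(1).
\]
For $ak_n<k\le10Ny_n$ let $j$ be the largest power of two not exceeding $k/40$. Then $4j/N\le y_n$, and hence $\Gamma(j/N)\ge c(j/N)^\beta\ge ca^\beta r$. The event $\nu(ak_n/80)\le r$ has probability at least $1-C/a$. On this event \eqref{curv} gives $640D_k\ge(ca^\beta-4)r\ge r$ for all these $k$, if $a$ is large. Choose first $a$ large and then $\theta$ small. Together with (A), this shows that $P(\hat k>10Ny_n)\to1$.

\emph{(C) The estimator takes the wrong index.} Suppose $\hat k>10Ny_n$. Let $j$ be the largest power of two not exceeding $(\hat k/5)\wedge(Nz/4)$, and $y=j/N$. Then $y_n\le y\le z/4$, so $\psi(2y)/\psi(y)=2^{1+\eps}$. Moreover $\hat kD_{\hat k}/j\le(8/z)D_{\hat k}=o_P(r)$, and $\nu(Ny_n)=o_P(r)$ by \eqref{nu} and \eqref{orders}. By \eqref{slope},
\[
\gamma/\hat\gamma=1+\eps+o_P(r).
\]
Since $\eps=2\eps_n$ and $r=o(\eps_n)$, it follows that $P(|\hat\gamma/\gamma-1|>\eps_n)\to1$. Starting from $\psi(y)=y$ and $z=1/2$, this proves the first assertion.

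\emph{(D) A single distribution.} We repeat the construction. At stage $p$ the current $\psi$ is the identity on some interval $(0,2z]$. Modify it as above, with $n=n_p>n_{p-1}$ so large that the probability in (C) exceeds $1-1/p$. By (i) there is $z'<y_n/4$ with $P(\cN(8z')>0)<1/p$ at this sample size. Replace $A(y)$ by $by^\beta(y-2z')_+/(2z')$ on $(0,4z']$. The new $\psi$ is increasing, belongs to the class, and is the identity on $(0,2z']$. Continue with $z'$ in place of $z$.

The limit is a continuous $F\in\cF(\beta,B)$. All changes made after the modification at stage $p$ are confined to $(0,4z']$, and $\psi(4z')\le8z'$. They leave the sample of size $n_pm$ unchanged unless $\cN(8z')>0$. Under $F$, therefore, $P(|\hat\gamma/\gamma-1|>\eps_{n_p})\ge1-2/p$ at $n=n_p$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{conj}}]
a) For $w$ as in Theorem \ref{limit} we have $|\Psi_W(t)-\Psi_w(t)|\le Ct^\beta$. So $\Psi_W(t)\to\infty$ as $t\downarrow0$, and Theorem \ref{unique} shows that $T_1$ exists and is unique. Corollary 2.2 of \citet{DJRW} states that the asserted convergence holds whenever this minimizer is almost surely unique.

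b) A minimizer on $\cP$ exists, because $\Psi(t,0)\to\infty$ as $t\downarrow0$ and $\Psi(t_0,\lambda)\ge|\lambda|$. Two minimizers with $\lambda=0$ are excluded by Theorem \ref{unique}. A tie between $t<t_0$ and $t=t_0$ is excluded by Lemma \ref{ties}, with $\tau=L=t_0$ and
\[
f(w)=\inf_{\lambda\phi_0\ge0}\ \max_{0\le s\le1}|Z_w(s,t_0)+\lambda s(1+\log s)| .
\]
Suppose there are two minimizers with $t=t_0$. The convex function $\Psi(t_0,\cdot)$ is then constant on an interval, and it is positive because $W$ is not smooth. At an interior point of this interval, every $s$ attaining the maximum satisfies $s>0$ and $s(1+\log s)=0$, that is, $s=1/e$. Then $W$ plus a smooth function has a local extremum at the fixed point $t_0/e$. By the law of the iterated logarithm this has probability zero.

For the convergence, take versions for which $\sqrt n(\cN(x)/n-x)$ tends to $xW(1)-W(x)$ uniformly. As in the proof of Theorem \ref{approx}, the convergence also holds for $\|\cdot\|_1$, in probability. Let $H^\circ_k$ and $V^\circ_{j,k}$ be computed from the Pareto sample $x_0U_{i,1}^{-\gamma}$. Fix a small $\tau>0$ and write $t=k/n$, $s=j/k$. Lemma \ref{invert} with $\varrho=2/(1+t_0)$ gives, uniformly in $\tau\le t\le(1+t_0)/2$ and $j\le k$,
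\[
\sqrt n(H_k^\circ/\gamma-1)=-\cH_W(t)+o_P(1),\qquad \sqrt n(V^\circ_{j,k}-s)=Z_W(s,t)+o_P(1).
\]
Let $U_{(1)}\le\dots\le U_{(n)}$ be the ordered $U_{i,1}$, and put $\lambda_j=\gamma^{-1}\sqrt n\log(1+\phi(U_{(j)}))$. Fix $L$ and let $\tau n\le k\le nt_0+L\sqrt n$. Uniformly in such $k$ and $j\le k+1$,
\begin{equation}\label{lam}
\lambda_j=\gamma^{-1}\phi_0\sqrt n\,(U_{(j)}-t_0)_++o_P(1)=O_P(1),
\end{equation}
and $\lambda_j=0$ unless $j\ge nt_0-O_P(\sqrt n)$. Hence
\[
H_k=H_k^\circ-\frac{\gamma\lambda_{k+1}}{\sqrt n}+O_P(1/n),\qquad
V_{j,k}=(V_{j,k}^\circ)^{H_k^\circ/H_k}\exp\Bigl(\frac{\gamma(\lambda_{k+1}-\lambda_j)}{H_k\sqrt n}\Bigr).
\]
Expanding as in Lemma \ref{invert},
\[
\sqrt n(V_{j,k}-s)=Z_W(s,t)+\lambda_{k+1}s(1+\log s)-\lambda_js+o_P(1).
\]
If $\lambda_j\ne0$, then $s=1-o_P(1)$. By \eqref{lam} the right side then has modulus at most $|\lambda_{k+1}|+o_P(1)$, and this value is already approached by the largest $j$ with $U_{(j)}\le t_0$. So, uniformly in $k$,
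\[
\sqrt nD_k=\Psi(t,\lambda_{k+1})+o_P(1),\qquad \sqrt n(\gamma/H_k-1)=\cH_W(t)+\lambda_{k+1}+o_P(1).
\]
The points $(k/n,\lambda_{k+1})$ lie within $o_P(1)$ of $\cP$. The spacings of the $U_{(j)}$ are uniformly $O_P(n^{-1}\log n)$. By \eqref{lam}, these points therefore come within $o_P(1)$ of every point of $\cP$ with $t\ge\tau$ and $|\lambda|\le\gamma^{-1}|\phi_0|(L-O_P(1))$.

It remains to exclude the other $k$. By Lemma \ref{small}, $P(\sqrt n\min_{k\le\tau n}D_k\le L')\le CL'\sqrt\tau+o(1)$ for every $L'$. Theorem 3.1(ii) of \citet{DJRW} states that, in the present model, $\sqrt n\min_{k\ge n(t_0+\delta_n)}D_k\to\infty$ in probability whenever $\delta_n\downarrow0$ and $\sqrt n\delta_n\to\infty$. Since $\sqrt n\delta_n$ may grow arbitrarily slowly and $\sqrt nD_{\hat k}=O_P(1)$,
\[
\lim_{\tau\downarrow0,\,L\to\infty}\ \liminf_{n\to\infty}P\bigl(\tau n\le\hat k\le nt_0+L\sqrt n\bigr)=1 .
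\]
Uniqueness of the minimizer now gives $(\hat k/n,\lambda_{\hat k+1})\to(T^*,\Lambda^*)$ in probability, and the result follows.
\end{proof}

\end{document}
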